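\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\KO}{\widetilde{KO}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the classification of linear circle quotients]
{Linear circle quotients of products of odd-dimensional spheres: a short proof of the PL classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R65, 57R19; Secondary 55N22, 55R25, 57R55}
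\keywords{circle action, orbit manifold, Thom space, sphere bundle, $h$-cobordism}

\begin{document}

\begin{abstract}
Shen and Su classified the quotients of $S^{2n+1}\times S^{2n+1}$ by free linear circle actions up to PL homeomorphism. We give a short proof of their theorem that treats all $n\ge1$ at once. Raising coordinates to the powers given by the weights shows that the natural smooth normal bordism class of a quotient is annihilated by two coprime integers. Surgery below the middle dimension and the $h$-cobordism theorem then identify the quotient with a sphere bundle over $\CP^n$, up to connected sum with a Kervaire sphere. The argument also completes the diffeomorphism classification in dimension $13$.
\end{abstract}

\maketitle

\section{Introduction}

Many examples in Riemannian geometry are orbit spaces of circle actions, and one would like to know when different weights give the same manifold. Kreck and Stolz answered this for the Aloff--Wallach spaces \cite{KS}. The linear quotients of $S^{2n+1}\times S^{2n+1}$ form another such family, which includes homogeneous Einstein manifolds of Wang and Ziller \cite{WZ}. Their cohomology and Pontryagin classes were studied by Ozeki and Uchida \cite{OU}. Shen treated the case $n=3$ \cite{Shen}, and Shen and Su obtained the PL classification for all $n$ \cite{SS}. The purpose of this paper is to simplify the proof of that classification.

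For $a=(a_1,\ldots,a_{n+1})\in\Z^{n+1}$, let $V_a$ be $\C^{n+1}$ with the circle action
\[
 z\cdot(u_1,\ldots,u_{n+1})=(z^{a_1}u_1,\ldots,z^{a_{n+1}}u_{n+1}).
\]
We write $S(\,\cdot\,)$ and $D(\,\cdot\,)$ for unit spheres and discs, or for bundles of these. We consider only pairs $a,b\in\Z^{n+1}$ for which the diagonal action on $S(V_a)\times S(V_b)$ is free, and set
\[
 M_{a,b}=\bigl(S(V_a)\times S(V_b)\bigr)/S^1 .
\]
The invariants of \cite{SS} are the elementary symmetric functions
\[
 \Pi_k(a,b)=e_k(a_1^2,\ldots,a_{n+1}^2,b_1^2,\ldots,b_{n+1}^2)
\]
and, for $n=4r+1$, the residue
\[
 \Delta_r(a,b)=\sum_{i=1}^{n+1}\bigl(c_{2r+1}(|a_i|)+c_{2r+1}(|b_i|)\bigr)\bmod 2,
 \qquad
 c_j(d)=\frac dj\binom{d+j-1}{2j-1}.
\]
Here $c_j(d)=0$ for $0\le d<j$.

\begin{theorem}[{Shen--Su \cite[Theorem 1.5]{SS}}]\label{thm:main}
For every $n\ge1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $M_{a,b}$ and $M_{a',b'}$ are PL homeomorphic.
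\item[(ii)] $\Pi_k(a,b)=\Pi_k(a',b')$ for $1\le k\le\lfloor n/2\rfloor$, and in addition $\Delta_r(a,b)=\Delta_r(a',b')$ if $n=4r+1$.
\end{enumerate}
\end{theorem}

The hard implication is (ii)$\Rightarrow$(i), and we deduce it from a smooth statement about a single quotient. Regard $V_a$ and $V_b$ as vector bundles over $\CP^n$, associated with the Hopf fibration. Let $\eta_{a,b}$ be the real bundle of rank $2n+2$ such that $T\CP^n\oplus\eta_{a,b}$ is stably isomorphic to $V_a\oplus V_b$. It exists and is unique up to isomorphism because its rank exceeds the dimension of the base. Let $bP_{4n+2}$ be the group of homotopy $(4n+1)$-spheres that bound parallelizable manifolds. This group has order at most two, is generated by the Kervaire sphere, and vanishes for $n=1,3$ \cite[\S8]{KM}.

\begin{theorem}\label{thm:sphere}
For every $n\ge1$, the manifold $M_{a,b}$ is diffeomorphic to $S(\eta_{a,b})\#\Sigma$ for some $\Sigma\in bP_{4n+2}$.
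\end{theorem}

The PL version of this statement is \cite[Theorem 1.7]{SS}. The smooth version has a further consequence.

\begin{corollary}\label{cor:smooth}
If $bP_{4n+2}=0$, then Theorem~\ref{thm:main} holds with ``diffeomorphic'' in place of ``PL homeomorphic''. In particular, for $n=3$ the integer $\sum_i(a_i^2+b_i^2)$ is a complete diffeomorphism invariant of $M_{a,b}$.
\end{corollary}

For $n=3$ this is proved in \cite[Theorem 1.9]{SS} when the integer is odd or divisible by $4$, and the remaining case is left open there. We do not determine $\Sigma$ when $bP_{4n+2}\ne0$.

\medskip

The proof in \cite{SS} takes place in the bordism group of the normal $2n$-type $\CP^\infty\times\mathrm{BO}\langle2n+2\rangle$. It bounds the Atiyah--Hirzebruch filtration of the class of $M_{a,b}$ and shows that this stage of the filtration maps to zero in PL bordism. It then applies Kreck's modified surgery in the PL category and corrects an Arf invariant. Each of $n=1,2,3$ needs a separate argument at some point.

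We show instead that $M_{a,b}$ already bounds smoothly, in framed bordism twisted by $V_a\oplus V_b$. The obvious filling $S(V_a)\times D(V_b)$ of the product of spheres need not be free. For positive weights it becomes free after the substitution $u_i=w_i^{a_i}$, where $w_i$ has weight one. On Thom spaces this substitution is an equivalence once $\prod a_i$ is inverted. So the bordism class is killed by a power of $\prod a_i$, and likewise by a power of the coprime integer $\prod b_j$. After surgery below the middle dimension, a null-bordism consists of a disc bundle over $\CP^n$, some plumbings bounded by homotopy spheres, and a collar. The proof uses no connective covers, spectral sequence calculations, PL bordism groups or surgery obstructions, and has no exceptional dimensions.

\begin{remark}
The idea of exploiting the coprimality of $\prod a_i$ and $\prod b_j$ comes from \cite{Shen} and \cite[\S4.1]{SS}, where it gives the filtration bound. Maps of Thom spaces induced by fibrewise powers are familiar from the classification of complete intersections: see Traving's argument in \cite[\S8]{Kreck}, and the papers of Crowley and Nagy \cite[\S5]{CN} and Hu \cite[\S\S2--3]{Hu}. The surgery techniques are classical \cite{KM,Wall}. The new step is the vanishing of the smooth bordism class in Section~\ref{sec:bordism}. Section~\ref{sec:orbit}, which includes the implication (i)$\Rightarrow$(ii), condenses arguments of \cite[\S2]{SS} and is given with proofs so that nothing from that paper is assumed.
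\end{remark}

Section~\ref{sec:orbit} translates condition (ii) into real $K$-theory and proves its necessity. Section~\ref{sec:bordism} produces the null-bordism. Section~\ref{sec:surgery} decomposes it and deduces the results above.

\section{Orbit manifolds and characteristic classes}\label{sec:orbit}

Conjugating a coordinate changes the sign of its weight, and affects neither the quotient nor the invariants. We therefore assume that all weights are nonnegative. Put
\[
 P=S(V_a)\times S(V_b),\qquad M=P/S^1,\qquad A=\prod_ia_i,\qquad B=\prod_jb_j .
\]
If a prime $p$ divided both $a_i$ and $b_j$, the $p$th roots of unity would fix the points $(u,v)\in P$ whose only nonzero coordinates are $u_i$ and $v_j$. Hence
\begin{equation}\label{eq:gcd}
 \gcd(A,B)=1 .
\end{equation}

As a finite substitute for $\CP^\infty$ we use $X=\CP^N=S^{2N+1}/S^1$ with $N=3n+2$. If $S^1$ acts freely on a manifold $\widetilde E$ with quotient $E$, and $V$ is a representation, we write $V$ also for the bundle $\widetilde E\times_{S^1}V$ over $E$. Equivariant maps $\widetilde E\to S^{2N+1}$ are sections of an $S^{2N+1}$-bundle over $E$. For $\dim E\le 6n+4$ they therefore exist, and can be prescribed on the boundary. We call the induced map $E\to X$ a \emph{classifying map}. It pulls each bundle $V$ back to the bundle of the same name. Fix a smooth classifying map $f:M\to X$.

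\begin{lemma}\label{lem:tangent}
The map $f$ is $(2n+1)$-connected, and there is an isomorphism of real bundles
\begin{equation}\label{eq:tangent}
 TM\oplus\eps^3\cong V_a\oplus V_b .
\end{equation}
\end{lemma}

\begin{proof}
The map $P\to S^{2N+1}$ is $(2n+1)$-connected and has the same homotopy fibre as $f$. The two radial vector fields give an equivariant isomorphism $TP\oplus\eps^2\cong P\times(V_a\oplus V_b)$. The vector field generating the action gives $TP/S^1\cong TM\oplus\eps^1$.
\end{proof}

\subsection{The stable bundle over projective space}

Let $\gamma_{a,b}\in\KO(\CP^n)$ be the reduced class of $V_a\oplus V_b$. Let $L$ be the line bundle of weight one, and put $x=c_1(L)$ and $\mu=[L_\R]-2$. By Fujii and Sanderson \cite{Fujii,Sanderson},
\begin{equation}\label{eq:KO}
 KO(\CP^n)=
 \begin{cases}
 \Z[\mu]/(\mu^{\lfloor n/2\rfloor+1}),&n\not\equiv1\pmod4,\\
 \Z[\mu]/(2\mu^{2r+1},\mu^{2r+2}),&n=4r+1.
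 \end{cases}
\end{equation}
The complexification of $\mu^j$ has Chern character $x^{2j}+\cdots$. Thus two reduced classes differ by a torsion element exactly when their rational Pontryagin classes agree.

\begin{lemma}\label{lem:weights}
Condition \textup{(ii)} of Theorem~\ref{thm:main} holds if and only if $\gamma_{a,b}=\gamma_{a',b'}$.
\end{lemma}

\begin{proof}
The Whitney formula gives $p_k(\gamma_{a,b})=\Pi_k(a,b)x^{2k}$. So the $\Pi_k$ agree for $k\le\lfloor n/2\rfloor$ exactly when $\gamma_{a,b}-\gamma_{a',b'}$ is torsion. By \eqref{eq:KO}, it remains to see that for $n=4r+1$ the coefficient of $\mu^{2r+1}$ in $\gamma_{a,b}$ is $\Delta_r(a,b)$.

Put $t=z+z^{-1}-2$. Applying $-\log$ to
\[
 \frac{(1-sz)(1-sz^{-1})}{(1-s)^2}=1-\frac{st}{(1-s)^2}
\]
and comparing coefficients of $s^d$ gives $z^d+z^{-d}-2=\sum_{j\ge1}c_j(d)t^j$. The $c_j(d)$ are integers, since $z^d+z^{-d}\in\Z[t]$. Real representations of $S^1$ are determined by their characters, so passing to associated bundles yields
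\begin{equation}\label{eq:line}
 [(L^d)_\R]-2=\sum_{j\ge1}c_j(d)\mu^j\qquad(d\ge0).
\end{equation}
Summing over the weights proves the claim.
\end{proof}

Let $J$ send a stable bundle to the stable fibre homotopy type of its sphere bundle. We use three general facts.
\begin{enumerate}
\item[(a)] A homeomorphism of closed smooth manifolds preserves the rational Pontryagin classes \cite{Novikov}.
\item[(b)] A homotopy equivalence $h:M\to M'$ of closed smooth manifolds satisfies $J(TM)=J(h^*TM')$ \cite[\S3]{Atiyah}.
\item[(c)] If $Y$ is a connected finite complex and $\zeta\in\KO(Y)$ has $J(\zeta)=0$, then the image of $\zeta$ in $\KO(Y)_{(2)}$ lies in $(\psi^3-1)\KO(Y)_{(2)}$. This is a $2$-local form of Adams's description of $J(Y)$; see \cite[Corollary 2.4]{Obiedat}.
\end{enumerate}

\begin{proposition}\label{prop:necessary}
If $M_{a,b}$ and $M_{a',b'}$ are homeomorphic, then $\gamma_{a,b}=\gamma_{a',b'}$.
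\end{proposition}

\begin{proof}
Let $h:M\to M'=M_{a',b'}$ be a homeomorphism and $f':M'\to X$ a classifying map. By Lemma~\ref{lem:tangent} there is a map $i:\CP^n\to M$ with $fi$ homotopic to the inclusion. The map $f'hi$ induces an isomorphism on $H^2$, so it pulls $L$ back to $L^{\pm1}$. Since $(L^{-d})_\R\cong(L^d)_\R$, formula \eqref{eq:tangent} gives
\[
 \zeta:=\gamma_{a,b}-\gamma_{a',b'}=i^*\bigl([TM]-[h^*TM']\bigr).
\]
By (a) the class $\zeta$ is torsion, and by (b) it has $J(\zeta)=0$.

By \eqref{eq:line}, $\psi^3\mu=[(L^3)_\R]-2=9\mu+6\mu^2+\mu^3$, so $\psi^3\mu^j$ equals $9^j\mu^j$ plus higher powers of $\mu$. By \eqref{eq:KO}, the operator $\psi^3-1$ on $\KO(\CP^n)_{(2)}$ is therefore injective modulo torsion and zero on torsion. Hence its image contains no nonzero torsion element. Since $\KO(\CP^n)$ has no odd torsion, (c) gives $\zeta=0$.
\end{proof}

\section{The smooth normal bordism class}\label{sec:bordism}

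This section proves the following statement.

\begin{proposition}\label{prop:bounds}
There are a compact smooth manifold $W$ with $\partial W=M$ and an extension $F:W\to X$ of $f$ such that $TW$ is stably isomorphic to $F^*(V_a\oplus V_b)$.
\end{proposition}

We recall the Pontryagin--Thom theorem \cite[Chapter II]{Stong}. Let $\nu$ be a real vector bundle over $X$ of large rank $\ell$, and put $q=4n+1+\ell$. A \emph{$\nu$-structure} on a manifold $Z$ is a map $g:Z\to X$ together with a stable trivialization of $TZ\oplus g^*\nu$. The group $\pi_q(\Th\nu)$ is isomorphic to the bordism group of closed $(4n+1)$-manifolds with $\nu$-structure. The isomorphism sends a map transverse to the zero section to the preimage of that section.

Let $U=V_{(1,\ldots,1)}$. Choose a real bundle $\xi$ of large rank over $X$ and a trivialization
\begin{equation}\label{eq:triv}
 V_a\oplus V_b\oplus U\oplus\xi\cong\eps^{q+3},
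 \qquad \ell=\operatorname{rank}_\R(U\oplus\xi).
\end{equation}
Then \eqref{eq:tangent} and \eqref{eq:triv} give $M$ a $(U\oplus\xi)$-structure, and hence a class
\[
 [M]\in\pi_q\bigl(\Th(U\oplus\xi)\bigr).
\]
We shall show that $[M]=0$.

For the next two lemmas suppose that $A\ne0$, so that all $a_i\ge1$. The map
\[
 \phi:U\longrightarrow V_a,\qquad
 \phi(w_1,\ldots,w_{n+1})=(w_1^{a_1},\ldots,w_{n+1}^{a_{n+1}}),
\]
is smooth, equivariant and proper, and has degree $A$. Applying $\phi\oplus\id$ in each fibre gives a map
\[
 \Phi:\Th(U\oplus\xi)\longrightarrow\Th(V_a\oplus\xi).
\]

\begin{lemma}\label{lem:kernel}
Every element in the kernel of $\Phi_*$ on $\pi_q$ is annihilated by a power of $A$.
\end{lemma}

\begin{proof}
Orient $\xi$. The map $\Phi$ covers the identity of $X$ and pulls the Thom class back to $A$ times the Thom class. The Thom isomorphisms therefore identify its effect on reduced homology with multiplication by $A$ on $H_*(X)$. Both Thom spaces are $2$-connected finite complexes. By Serre's form of the Whitehead theorem \cite[Chapter III]{Serre}, a map of such spaces that induces an isomorphism on $H_*\otimes\Z[1/A]$ also induces one on $\pi_*\otimes\Z[1/A]$.
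\end{proof}

\begin{lemma}\label{lem:image}
$\Phi_*[M]=0$.
\end{lemma}

\begin{proof}
We construct a compact manifold $Z$ with a $(V_a\oplus\xi)$-structure, and then check that $\partial Z$ represents $\Phi_*[M]$.

\smallskip
\noindent\emph{The manifold $Z$.}
The circle acts freely on
\[
 \widetilde E=\{(u,v,w)\in S(V_a)\times D(V_b)\times U:\ v\ne0\text{ or }w\ne0\}.
\]
The quotient $E$ has dimension $6n+4$. Its boundary $P\times_{S^1}U$ is the total space of $U$ over $M$. Extend the classifying map $\partial E\to M\to X$ over $E$. As in Lemma~\ref{lem:tangent}, the radial direction of $V_a$ and the orbit direction give
\begin{equation}\label{eq:TE}
 TE\oplus\eps^2\cong V_a\oplus V_b\oplus U .
\end{equation}
With \eqref{eq:triv}, this stably trivializes $TE\oplus\xi$. Along the boundary we have $TE\cong TM\oplus U\oplus\eps^1$, where the last summand is the radial direction of $V_b$. The projection $P\times U\to P$ respects orbit directions, and splittings of an exact sequence of bundles are unique up to homotopy. So on $\partial E$ the isomorphism \eqref{eq:TE} is homotopic to the sum of \eqref{eq:tangent} and $\id_U$. In other words, the trivialization of $TE\oplus\xi$ extends the one pulled back from $M$.

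The equivariant map $(u,v,w)\mapsto\phi(w)-u$ defines a section $\sigma$ of $V_a$ over $E$. Both $\sigma$ and $\sigma|_{\partial E}$ are transverse to zero. Indeed, at a zero, varying $u$ gives every vector in the real orthogonal complement of $u$. Scaling $w$ gives the vector $(a_1u_1,\ldots,a_{n+1}u_{n+1})$, whose inner product with $u$ is $\sum a_i|u_i|^2>0$. The equation $\phi(w)=u$ forces $w\ne0$, so
\[
 Z:=\sigma^{-1}(0)\cong\bigl(\{w\in U:|\phi(w)|=1\}\times D(V_b)\bigr)/S^1
\]
is compact, with $\partial Z=Z\cap\partial E$. The derivative of $\sigma$ gives $TZ\oplus V_a\cong TE|_Z$. The stable trivialization of $TE\oplus\xi$ thus restricts to a $(V_a\oplus\xi)$-structure on $Z$.

\smallskip
\noindent\emph{The boundary of $Z$.}
Let $T$ be the total space of $U\oplus\xi$ over $M$. Embed $T$ in $\R^q\subset S^q$ as an open tubular neighbourhood of $M$ that realizes the given structure. Write its points as $(y,w,c)$, where $y\in M$ and $w,c$ lie in the fibres of $U,\xi$ over $y$. The projection $P\to S(V_a)$ defines a unit section $y\mapsto u(y)$ of $V_a$ over $M$. For $0\le t\le1$, define $\rho_t:S^q\to\Th(V_a\oplus\xi)$ by
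\[
 \rho_t(y,w,c)=\bigl(f(y),\ \phi(w)-t\,u(y),\ c\bigr)
\]
on $T$, and send the complement of $T$ to the base point. This is a continuous homotopy, because $\phi$ is proper and $u$ is bounded.

By the definition of $\Phi$, the map $\rho_0$ represents $\Phi_*[M]$. Now view $T$ as the total space of $\xi$ over $\partial E$. The fibre component of $\rho_1$ is $\sigma\oplus\id_\xi$. Hence $\rho_1$ is transverse to the zero section, with preimage $\partial Z$. The structure on this preimage is obtained from $d\sigma$ and the trivialization pulled back from $M$, so it is the boundary of the structure on $Z$. Therefore $\Phi_*[M]=[\partial Z]=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
There is an $s\ge1$ with $A^s[M]=0$. This follows from Lemmas~\ref{lem:kernel} and~\ref{lem:image} if $A\ne0$, and is trivial if $A=0$. Interchanging the roles of the two spheres changes neither the group $\pi_q(\Th(U\oplus\xi))$ nor, up to sign, the class $[M]$. So a positive power of $B$ also annihilates $[M]$, and \eqref{eq:gcd} gives $[M]=0$.

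Let $F:W\to X$ be a null-bordism. Then $TW\oplus F^*(U\oplus\xi)$ is stably trivial, and by \eqref{eq:triv} the bundle $TW$ is stably isomorphic to $F^*(V_a\oplus V_b)$.
\end{proof}

\section{Surgery and the proof of the main theorem}\label{sec:surgery}

Put $m=2n+1\ge3$, so that $\dim W=2m$. Homology has integer coefficients. We need three classical results about smooth manifolds of this dimension.
\begin{enumerate}
\item[(S)] A map $F:W\to X$ from a compact manifold to a finite complex, with $TW$ stably isomorphic to the pullback of a given bundle, can be made $m$-connected by finitely many interior surgeries that preserve this property \cite[Theorem 1.2]{Wall}.
\item[(W)] If $W$ is simply connected, then finitely many maps $S^m\to W$ can be deformed to transverse embeddings in the interior, any two of which meet in as many points as the absolute value of their intersection number \cite{Whitney}, \cite[\S6]{Milnor}.
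\item[(H)] A compact simply connected cobordism with simply connected ends is a product if its homology relative to one end vanishes \cite[Theorem 9.1]{Milnor}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Take $F:W\to X$ from Proposition~\ref{prop:bounds}, and make it $m$-connected by (S). Its restriction $f$ is also $m$-connected. In particular, $M$ and $W$ are simply connected.

\smallskip
\noindent\emph{The homology of $W$.}
For $i<m$ the maps $H_i(M)\to H_i(W)\to H_i(X)$ are isomorphisms. It follows that $H_i(W,M)=0$ for $i<m$, and that $H_m(W)\to H_m(W,M)$ is onto. By duality, $H_i(W)\cong H^{2m-i}(W,M)$ is zero for $i>m$ and free for $i=m$. Since $H_{m-1}(W)\cong\Z$ is free, the adjoint
\[
 H_m(W)\longrightarrow H_m(W,M)\cong H^m(W)\cong\operatorname{Hom}(H_m(W),\Z)
\]
of the intersection form is a surjection of free groups of equal finite rank. The form is thus unimodular. It is skew-symmetric because $m$ is odd, so it has a symplectic basis $\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$.

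These classes are represented by maps of spheres. Indeed, regard $F$ as an inclusion. The relative Hurewicz theorem gives $\pi_{m+1}(X,W)\cong H_{m+1}(X,W)$, and this group maps onto $H_m(W)$ because $H_m(X)=0$. The composite factors through $\pi_m(W)$.

\smallskip
\noindent\emph{The plumbings.}
By (W), represent the basis by embedded spheres such that those for $\alpha_i$ and $\beta_i$ meet transversely in one point, with no other intersections. A small neighbourhood $Q_i$ of the $i$th pair is a plumbing of two $m$-disc bundles over $S^m$. Its boundary is simply connected, since its core $S^m\vee S^m$ is simply connected and has codimension $m\ge3$. The boundary is also a homology sphere, since the intersection form of $Q_i$ is unimodular. Finally, $F|_{Q_i}$ is null-homotopic because $\pi_m(X)=0$. So $TQ_i$ is stably trivial, and hence trivial, as its rank exceeds the dimension of the core. Thus $\partial Q_i\in bP_{4n+2}$.

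\smallskip
\noindent\emph{The disc bundle.}
Since $F$ is $m$-connected, the inclusion $\CP^n\to X$ lifts up to homotopy to a map $j:\CP^n\to W$. We have $\dim\CP^n=m-1$. By general position, we may take $j$ to be an embedding in the interior that misses the spheres and, after shrinking them, the $Q_i$. Its normal bundle has rank $2n+2$, and its sum with $T\CP^n$ is $j^*TW$, which is stably $V_a\oplus V_b$. A small tubular neighbourhood of $j(\CP^n)$ is therefore $D(\eta_{a,b})$.

\smallskip
\noindent\emph{The complement.}
Join $D(\eta_{a,b})$ to each $Q_i$ by disjoint thickened arcs. This gives a boundary connected sum
\[
 W_0=D(\eta_{a,b})\natural Q_1\natural\cdots\natural Q_g\subset\operatorname{int}W
\]
with
\[
 \partial W_0=S(\eta_{a,b})\#\Sigma,\qquad
 \Sigma=\partial Q_1\#\cdots\#\partial Q_g\in bP_{4n+2}.
\]
The inclusion $W_0\subset W$ is a homology isomorphism: $\CP^n$ carries the homology below degree $m$, the spheres give a basis in degree $m$, and both spaces have no homology above degree $m$. Let $W_1=W\setminus\operatorname{int}W_0$. Excision gives $H_*(W_1,\partial W_0)=0$. Since $W$ and $\partial W_0$ are simply connected, so is $W_1$, by van Kampen's theorem. By (H), the two ends $M$ and $\partial W_0$ of $W_1$ are diffeomorphic.
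\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:smooth}]
If the quotients are homeomorphic, then (ii) holds by Proposition~\ref{prop:necessary} and Lemma~\ref{lem:weights}.

Conversely, assume (ii). Lemma~\ref{lem:weights} gives $\gamma_{a,b}=\gamma_{a',b'}$, so $\eta_{a,b}$ and $\eta_{a',b'}$ are isomorphic to one bundle $\eta$. Theorem~\ref{thm:sphere} gives diffeomorphisms
\[
 M_{a,b}\cong S(\eta)\#\Sigma,\qquad M_{a',b'}\cong S(\eta)\#\Sigma',
 \qquad \Sigma,\Sigma'\in bP_{4n+2}.
\]
By Smale's theorem, a smooth homotopy sphere of dimension at least five is a union of two discs along their boundaries \cite[\S9]{Milnor}, and so is PL homeomorphic to the standard sphere. Both quotients are therefore PL homeomorphic to $S(\eta)$.

If $bP_{4n+2}=0$, both are diffeomorphic to $S(\eta)$. This applies to $n=3$, where (ii) is the equality of the single invariant $\Pi_1(a,b)=\sum_i(a_i^2+b_i^2)$.
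\end{proof}

\end{document}
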